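\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introER}{Theorem \ref{LocalCubulation}}
\newtheorem*{introGeneral}{Theorem \ref{General}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Topological median algebra structures on ER homology manifolds: a short proof of local cubulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bestvina, Bromberg and Sageev proved that a topological median algebra whose underlying space is an ER homology manifold is locally a finite CAT(0) cube complex. We give a short elementary proof, with no induction on dimension and none of the theory of homology manifolds. It applies to every locally compact, contractible topological median algebra in which no point has contractible complement.
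\end{abstract}

A CAT(0) cube complex carries a natural continuous median, but a space with a continuous median need not resemble a cube complex, even locally. Real trees and the closed $\ell_1$-ball in the plane already show this. Bestvina, Bromberg and Sageev \cite[Theorem 6.1]{BBS} discovered that on $\R^n$, and on every ER homology manifold, the topology of the space forces the median to be locally cubical. The purpose of this paper is to give a simpler proof of their theorem.

\begin{introER}
Let $M$ be a topological median algebra whose underlying space is an ER homology manifold. Then each point of $M$ has a neighborhood which is isomorphic, as a topological median algebra, to a finite CAT(0) cube complex.
\end{introER}

For complete median metrics on $\R^n$ this is due to Bowditch \cite{Bowditch2018}. The only earlier proof that we know in the above generality is the one in \cite{BBS}. It is an induction on dimension, which passes to a convex homology manifold of codimension one by means of $Z$-sets and Mitchell's theorem on boundaries of homology manifolds. Invariance of domain and Bredon's local orientability theorem are then used to see that the cubes found at a point fill a neighborhood. The proof also relies on a local convexity theorem for median algebras of finite rank.

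We need none of these tools. Homology is used once, to note that deleting a point from $M$ destroys contractibility. What we prove is therefore more general.

\begin{introGeneral}
Let $M$ be a locally compact, contractible topological median algebra such that $M\setminus\{x\}$ is not contractible for any $x\in M$. Then each $a\in M$ has arbitrarily small compact convex neighborhoods which are isomorphic to finite CAT(0) cube complexes with $a$ as a vertex.
\end{introGeneral}

The idea is to write down a chart, instead of assembling a neighborhood from cubes. Let $x\wedge y$ denote the median of $a,x,y$, and consider maps of the form
\[
x\longmapsto (x\wedge e_1,\ldots,x\wedge e_m).
\]
The key fact, Proposition \ref{Fibers}, is that a compact fiber of such a map is a single point. Otherwise the fiber has an outermost point $x$, and an explicit homotopy contracts $M\setminus\{x\}$. We apply this fact three times. First, it bounds the number of points $e_i\neq a$ whose pairwise meets equal $a$. Second, it shows that a largest such family can be chosen so that each interval $[a,e_i]$ is an arc. Third, it shows that the resulting map to a product of arcs is injective near $a$. At the origin of the standard $\R^2$, for instance, the chart records the positive and negative parts of the two coordinates.

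Several ingredients have precedents. Proposition \ref{Fibers} is a median version of the argument that geodesics extend in CAT(0) homology manifolds; see Bridson and Haefliger \cite[Proposition II.5.12]{BH} and Lytchak and Schroeder \cite[Theorem 1.5]{LS}. The related principle that extremal elements behave like boundary points is classical for topological semigroups and lattices \cite{LM,Lea}. From \cite{BBS} we keep the plan of finding finitely many arcs at $a$, and the idea of getting finiteness by pushing out to the frontier of a compact neighborhood \cite[Section 5, Step 3]{BBS}. Messaci \cite{Messaci} has a related finiteness statement for halfspaces in median metric spaces. Working with a largest family whose pairwise meets are trivial is a device familiar from Goldie's uniform dimension and from Conrad's work on lattice-ordered groups \cite{Conrad}. Our proof invokes none of these results.

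Section \ref{Prelim} contains the algebra we need, derived from the axioms, and describes the local models. Section \ref{Top} proves the key fact about fibers, and Section \ref{Main} builds the chart. Throughout, topological median algebras are Hausdorff, an \emph{isomorphism} between them is a median-preserving homeomorphism, and the empty space is not contractible.

\section{Median algebra preliminaries}\label{Prelim}

\subsection{Basic definitions}

The material in the first two subsections is standard; see \cite{Bowditch24} for a general account. A \emph{median algebra} is a set $M$ with a symmetric ternary operation $(x,y,z)\mapsto xyz$ satisfying $xxy=x$ and
\begin{equation}\label{dist}
uv(xyz)=(uvx)(uvy)z.
\end{equation}
Fix $u,v\in M$ and put $\rho(x)=uvx$. By \eqref{dist} we have $\rho\circ\rho=\rho$, and applying $\rho$ to both sides of \eqref{dist} gives
\[
\rho(xyz)=\rho\big(\rho(x)\,z\,\rho(y)\big)=\rho(x)\rho(z)\rho(y).
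\]
So $\rho$ is a homomorphism. Its image, which is also its fixed set, is the \emph{interval} $[u,v]$.

A set $C$ is \emph{convex} if it contains $[x,y]$ for all $x,y\in C$, that is, if $xyz\in C$ whenever $x,y\in C$ and $z\in M$. Points are convex, intervals are convex by \eqref{dist}, and preimages of convex sets under homomorphisms are convex.

\subsection{The order at a basepoint}

Fix $a\in M$ and write $x\wedge y=axy$. This operation is commutative and idempotent. It is also associative, since $az(ayx)=a(azy)x$ by \eqref{dist}. Hence it is the meet operation of the partial order
\[
x\le y \iff x\wedge y=x \iff x\in[a,y],
\]
whose least element is $a$.

\begin{lemma}\label{Join}
If $u,v\le x$, then $uvx$ is the least upper bound of $u$ and $v$ in $M$.
\end{lemma}

\begin{proof}
By \eqref{dist}, $u\wedge(uxv)=(u\wedge u)(u\wedge x)v=uuv=u$. So $u\le uvx$, and likewise $v\le uvx$. If $u,v\le y$, then $y\wedge(uvx)=(y\wedge u)(y\wedge v)x=uvx$, so $uvx\le y$.
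\end{proof}

Let $F=\{f_1,\ldots,f_k\}$ be a finite, possibly empty, subset of $M$. The \emph{$F$-fiber} of a point $x$ is
\[
\{y\in M \mid y\wedge f=x\wedge f \text{ for all } f\in F\}.
\]
The $F$-fibers are the nonempty fibers of a homomorphism $M\to M^k$, so they are convex and they partition $M$. Define $g=g_k\colon M\to M$ by the recursion
\begin{equation}\label{gate}
g_0(x)=a,\qquad g_j(x)=g_{j-1}(x)\,(x\wedge f_j)\,x .
\end{equation}
This is the usual gate map to the convex hull of $F\cup\{a\}$, but we need only the following property.

\begin{lemma}\label{Least}
The point $g(x)$ is the least element of the $F$-fiber of $x$.
\end{lemma}

\begin{proof}
By Lemma \ref{Join} and induction, $g(x)\le x$ and $g(x)$ is the least upper bound of $\{x\wedge f\mid f\in F\}$. Taking the meet of $x\wedge f\le g(x)\le x$ with $f$ gives $g(x)\wedge f=x\wedge f$, so $g(x)$ lies in the fiber of $x$. Any $y$ in this fiber has the same meets with $F$ as $x$ does, so $g(x)=g(y)\le y$.
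\end{proof}

\subsection{Subalgebras of a cube}

We give $[0,1]^m$ the coordinatewise median. The \emph{support} of $t\in[0,1]^m$ is $\supp t=\{i\mid t_i>0\}$, and $\one_I$ denotes the vertex with support $I$. For a simplicial complex $L$ on $\{1,\ldots,m\}$, with the empty set counted as a simplex, let
\[
C(L)=\{t\in[0,1]^m\mid \supp t\in L\}.
\]
This is a union of faces of $[0,1]^m$ containing the origin, so it is a finite contractible cube complex.

Suppose that $L$ is \emph{flag}, meaning that pairwise adjacent vertices span a simplex. Then $C(L)$ is CAT(0) by Gromov's criterion, which says that a simply connected finite cube complex is CAT(0) when its vertex links are flag \cite[II.4.1 and II.5.20]{BH}. Indeed, the link at $\one_I$ is $\{J\mid I\cup J\in L\}$, which is flag.

The natural median of a CAT(0) cube complex is that of its $\ell_1$ path metric. Any $s,t\in C(L)$ are joined in $C(L)$ by a path of length $\|s-t\|_1$, made of two segments meeting at their coordinatewise minimum. So this metric is the restriction of the $\ell_1$ metric of $[0,1]^m$, and the natural median of $C(L)$ is the coordinatewise one.

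\begin{lemma}\label{Model}
Let $Y\subset[0,1]^m$ be a median subalgebra containing the $m$ edges at the origin. Then there is a flag complex $L$ such that $Y\cap[0,\epsilon]^m=\epsilon\, C(L)$ for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
If $y\in Y$ and $0\le t\le y$ coordinatewise, then $t\in Y$. This follows by induction on $i$, because $(t_1,\ldots,t_i,0,\ldots,0)$ is the median of $(t_1,\ldots,t_{i-1},0,\ldots,0)$, $t_i\one_{\{i\}}$ and $y$. In particular, $L=\{\supp y\mid y\in Y\}$ is a simplicial complex.

For each of the finitely many $I\in L$ choose a point of $Y$ with support $I$, and let $\epsilon$ be smaller than all nonzero coordinates of the chosen points. Every point of $\epsilon\,C(L)$ lies below a chosen point, so $\epsilon\,C(L)\subset Y\cap[0,\epsilon]^m$. The reverse inclusion holds by the definition of $L$.

To see that $L$ is flag, it suffices to show that $I\in L$ whenever $|I|\ge3$ and all proper subsets of $I$ are in $L$. Take distinct $i,j,k\in I$. Then $Y$ contains $\epsilon\one_{I\setminus\{i\}}$, $\epsilon\one_{I\setminus\{j\}}$ and $\epsilon\one_{I\setminus\{k\}}$, and hence their median $\epsilon\one_I$.
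\end{proof}

\section{Topological median algebras}\label{Top}

\subsection{Standing assumptions on $M$}

From now on $M$ is a \emph{topological median algebra}, that is, a Hausdorff space with a continuous median. We assume that $M$ is locally compact and contractible, and that
\begin{equation}\label{punct}
M\setminus\{x\}\text{ is not contractible for any } x\in M. \tag{$*$}
\end{equation}
We fix a basepoint $a$, which determines $\wedge$ and $\le$. We also fix a compact neighborhood $N$ of $a$, and let $S$ be its frontier. Thus $S$ is compact and $a\notin S$.

Since $\wedge$ is continuous, the relation $\le$ is closed in $M\times M$ and the $F$-fibers are closed in $M$. Each interval is a continuous image of $M$, so intervals, and therefore all convex sets, are path connected. In particular,
\begin{equation}\label{trapped}
\text{a convex set which meets $N$ and misses $S$ is contained in $N$.}
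\end{equation}

\subsection{Totally ordered intervals}

The next lemma is well known; compare \cite[Section 3.3]{BBS}.

\begin{lemma}\label{Arc}
If $e\ne a$ and $[a,e]$ is totally ordered, then there is an isomorphism $\gamma\colon[0,1]\to[a,e]$ with $\gamma(0)=a$.
\end{lemma}

\begin{proof}
In a path connected Hausdorff space, distinct points are joined by an embedded arc \cite[Section 31]{Willard}. Let $\gamma\colon[0,1]\to[a,e]$ be such an arc from $a$ to $e$. For $y\in[a,e]$, the sets $\{x\mid x<y\}$ and $\{x\mid x>y\}$ partition $[a,e]\setminus\{y\}$ into relatively open pieces, so paths in $[a,e]$ satisfy the intermediate value theorem. Hence $\gamma$ is onto. Also, $\gamma(s)\le\gamma(t)$ implies $\gamma(s)\in\gamma([0,t])$, and so $s\le t$. Thus $\gamma$ is an order isomorphism. It preserves medians, since by Lemma \ref{Join} the median of $u\le v\le w$ is $v$.
\end{proof}

\subsection{Compact fibers}

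This is the only place where \eqref{punct} is used.

\begin{prop}\label{Fibers}
For every finite $F\subset M$, a compact $F$-fiber is a single point.
\end{prop}

\begin{proof}
Suppose that $\Phi$ is a compact $F$-fiber containing a point $y$ other than its least element. For $u\in\Phi$ the set $\{z\in\Phi\mid z\ge u\}$ is closed and nonempty, so by compactness every chain in $\Phi$ has an upper bound in $\Phi$. By Zorn's lemma, $\Phi$ has a maximal element $x\ge y$.

Let $g$ be the map defined by \eqref{gate}. It is built from medians, so it is continuous. Since $x$ is not the least element of its fiber, Lemma \ref{Least} gives $x\notin g(M)$.

Choose a homotopy $h_t\colon M\to M$ with $h_0=\mathrm{id}$ and $h_1\equiv a$, and consider the median
\[
H_t(z)=z\;g(z)\;h_t(z).
\]
We have $H_0(z)=z$ and $H_1(z)=z\wedge g(z)=g(z)$. The $F$-fiber of $z$ and the interval $[a,z]$ are convex sets containing both $z$ and $g(z)$, so each contains $H_t(z)$. Therefore $H_t(z)=x$ implies $z\in\Phi$ and $x\le z$, and then $z=x$ by maximality.

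Thus $H_t$ restricts to a homotopy from the identity to $g$ within $M\setminus\{x\}$. We follow it by $g\circ h_t$, which takes values in $g(M)\subset M\setminus\{x\}$ and ends at a constant map. This contracts $M\setminus\{x\}$, contrary to \eqref{punct}.
\end{proof}

\begin{cor}\label{Push}
An $F$-fiber which meets $N$ and has more than one point meets $S$.
\end{cor}

\begin{proof}
Otherwise, by \eqref{trapped}, it is a closed subset of $N$ and so is compact.
\end{proof}

\section{The Local Cubulation Theorem}\label{Main}

\begin{thm}\label{General}
Let $M$ be a locally compact, contractible topological median algebra such that $M\setminus\{x\}$ is not contractible for any $x\in M$. Then each $a\in M$ has arbitrarily small compact convex neighborhoods which are isomorphic to finite CAT(0) cube complexes with $a$ as a vertex.
\end{thm}

\begin{proof}
We may assume that $M\neq\{a\}$. As above, let $N$ be any compact neighborhood of $a$, with frontier $S$. We find the required neighborhood inside $N$. Call a sequence $x_1,\ldots,x_k$ in $M\setminus\{a\}$ \emph{orthogonal} if $x_i\wedge x_j=a$ for all $i\ne j$.

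\paragraph{Step 1.} We show that orthogonal sequences have bounded length.

Each $z\in S$ satisfies $z\wedge z\neq a$, so it has an open neighborhood $O$ such that $u\wedge v\ne a$ for all $u,v\in O$. Finitely many such sets cover $S$, and each contains at most one term of an orthogonal sequence. This bounds the length of orthogonal sequences in $S$.

Now let $x_1,\ldots,x_k$ be any orthogonal sequence. The $\{x_2,\ldots,x_k\}$-fiber of $a$ contains $x_1\neq a$, so by Corollary \ref{Push} it contains a point $z\in S$. The sequence $z,x_2,\ldots,x_k$ is again orthogonal. Treating the other terms in turn, we obtain an orthogonal sequence of length $k$ in $S$, so the same bound applies.

For the rest of the proof, fix an orthogonal sequence $b_1,\ldots,b_m$ of the greatest possible length.

\paragraph{Step 2.} For each $i$, we find $e_i$ with $a<e_i\le b_i$ such that $[a,e_i]$ is totally ordered.

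Let $F=\{b_j\mid j\ne i\}$, and put
\[
P=\{x\mid x\wedge f=a\text{ for all }f\in F\},\qquad
D=\{z\wedge w\mid z,w\in P\cap S\}.
\]
The set $P$ is closed and contains $[a,b_i]$. The set $D$ is compact and contains $P\cap S$. Moreover $a\notin D$: if $z,w\in P\cap S$ had meet $a$, then replacing $b_i$ by $z,w$ would give an orthogonal sequence of length $m+1$.

Since $a\wedge d=a\notin D$ for all $d\in D$, compactness of $D$ gives a neighborhood $V$ of $a$ such that $x\wedge d\notin D$ for all $x\in V$ and $d\in D$. In particular, no point of $D$ lies below a point of $V$. As $[a,b_i]$ is connected, we can choose $e_i\ne a$ in $V\cap[a,b_i]$. Then
\[
[a,e_i]\cap D=\emptyset .
\]
Since $[a,e_i]\subset P$, it follows that $[a,e_i]$ misses $S$, so it lies in $N$ by \eqref{trapped}.

Suppose that $p,q\in[a,e_i]$ are incomparable, so that $r=p\wedge q$ differs from both. All three points lie in $P\cap N$. We apply Corollary \ref{Push} twice.
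\begin{itemize}
\item Since $p\wedge q=r=r\wedge q$, the points $p$ and $r$ lie in the same $(F\cup\{q\})$-fiber. So there is $z\in P\cap S$ with $z\wedge q=r$. In particular $r\le z$.
\item Since $q\wedge z=r=r\wedge z$, the points $q$ and $r$ lie in the same $(F\cup\{z\})$-fiber. So there is $w\in P\cap S$ with $w\wedge z=r$.
\end{itemize}
Hence $r\in[a,e_i]\cap D$, a contradiction.

\paragraph{Step 3.} We construct the chart.

Let $\gamma_i\colon[0,1]\to[a,e_i]$ be the isomorphism given by Lemma \ref{Arc}, and define a continuous homomorphism
\[
\varphi\colon M\to[0,1]^m,\qquad
\varphi(x)=\big(\gamma_1^{-1}(x\wedge e_1),\ldots,\gamma_m^{-1}(x\wedge e_m)\big).
\]
The sequence $e_1,\ldots,e_m$ is orthogonal, because $e_i\le b_i$. Therefore $\varphi(\gamma_i(s))=s\one_{\{i\}}$ for all $s\in[0,1]$, and Lemma \ref{Model} applies to the subalgebra $\varphi(M)$.

If $\varphi(x)=0$ then $x=a$, since otherwise $e_1,\ldots,e_m,x$ would be orthogonal. So the compact set $\varphi(S)$ misses the origin. We can thus find a flag complex $L$ and a small $\epsilon>0$ with
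\[
\varphi(M)\cap[0,\epsilon]^m=\epsilon\,C(L)
\qquad\text{and}\qquad
\varphi(S)\cap[0,\epsilon]^m=\emptyset .
\]

Let $K=\varphi^{-1}([0,\epsilon]^m)$. This is a closed convex neighborhood of $a$ which misses $S$. By \eqref{trapped} it lies in $N$, so it is compact. For $x\in K$, the set $\varphi^{-1}(\varphi(x))$ is an $\{e_1,\ldots,e_m\}$-fiber and a closed subset of $K$. By Proposition \ref{Fibers} it is a single point. Hence
\[
\epsilon^{-1}\varphi\colon K\to C(L)
\]
is a continuous bijective homomorphism, and it is an isomorphism because $K$ is compact. It takes $a$ to the vertex $0$ of the finite CAT(0) cube complex $C(L)$.
\end{proof}

An \emph{ER homology $n$-manifold} is a space $M$, homeomorphic to a retract of some Euclidean space, such that for every $x\in M$ the singular homology group $H_i(M,M\setminus\{x\})$ is $\Z$ for $i=n$ and vanishes otherwise.

\begin{thm}[Bestvina--Bromberg--Sageev]\label{LocalCubulation}
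Let $M$ be a topological median algebra whose underlying space is an ER homology manifold. Then each point of $M$ has a neighborhood which is isomorphic, as a topological median algebra, to a finite CAT(0) cube complex.
\end{thm}

\begin{proof}
A retract of Euclidean space is locally compact and contractible. If some $M\setminus\{x\}$ were contractible as well, the exact sequence of the pair would give $H_i(M,M\setminus\{x\})=0$ for all $i$. So Theorem \ref{General} applies.
\end{proof}

\begin{remark}
The proof in \cite{BBS} also shows that, in a homology $n$-manifold, the maximal cubes at $a$ have dimension $n$ and each $(n-1)$-cube at $a$ lies in exactly two of them. Here these facts can be read off afterwards. At the center of a cube of $K$ containing $a$, all coordinates of $\varphi$ are less than $\epsilon$. So the center is interior to $K$, and $K$ and $M$ have the same local homology there. For a maximal cube of dimension $k$ this homology is $\Z$ in degree $k$, so $k=n$. For an $(n-1)$-cube lying in $\ell$ cubes of dimension $n$ it is $\Z^{\ell-1}$ in degree $n$, so $\ell=2$.
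\end{remark}

\begin{thebibliography}{99}

\bibitem{BBS}
M.~Bestvina, K.~Bromberg and M.~Sageev,
\emph{Topological median algebra structures on ER homology manifolds I: local cubulation},
arXiv:2512.09875 (2025).

\bibitem{Bowditch2018}
B.~H.~Bowditch,
\emph{Large-scale rigidity properties of the mapping class groups},
Pacific J. Math. \textbf{293} (2018), 1--73.

\bibitem{Bowditch24}
B.~H.~Bowditch,
\emph{Median algebras},
manuscript, University of Warwick, 2024.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Conrad}
P.~Conrad,
\emph{The structure of a lattice-ordered group with a finite number of disjoint elements},
Michigan Math. J. \textbf{7} (1960), 171--180.

\bibitem{LM}
J.~D.~Lawson and B.~Madison,
\emph{Peripherality in semigroups},
Semigroup Forum \textbf{1} (1970), 128--142.

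\bibitem{Lea}
J.~W.~Lea, Jr.,
\emph{The peripherality of irreducible elements of a lattice},
Pacific J. Math. \textbf{45} (1973), no.~2.

\bibitem{LS}
A.~Lytchak and V.~Schroeder,
\emph{Affine functions on CAT$(\kappa)$-spaces},
Math. Z. \textbf{255} (2007), 231--244.

\bibitem{Messaci}
M.~L.~Messaci,
\emph{Isometric actions on locally compact finite rank median spaces},
arXiv:2309.10760 (2023).

\bibitem{Willard}
S.~Willard,
\emph{General topology},
Addison-Wesley, 1970.

\end{thebibliography}

\end{document}
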